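\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\kg}{\mathfrak g}
\newcommand{\kt}{\mathfrak t}
\newcommand{\kh}{\mathfrak h}
\newcommand{\kn}{\mathfrak n}
\newcommand{\mX}{\mathcal X}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\var}{\varepsilon}
\newcommand{\be}{\bar\eta}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Td}{Td}
\DeclareMathOperator{\AS}{AS}
\DeclareMathOperator{\CS}{CS}
\DeclareMathOperator{\BZ}{BZ}
\DeclareMathOperator{\Cut}{Cut}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\cone}{cone}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
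\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{Quantization commutes with reduction for eta invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that quantization commutes with reduction for the Atiyah--Patodi--Singer eta invariant. Let a compact connected Lie group act with finite generic stabilizers on a closed odd dimensional Spin$^c$ manifold. At every group element, the equivariant reduced eta invariant is the sum of the reduced eta invariants of the reduced spaces, weighted by irreducible characters, up to an explicit local Chern--Simons term and a virtual character. We also compute each multiplicity separately, both in this setting and for bundles of Hamiltonian manifolds.
\end{abstract}
\maketitle
\tableofcontents
\setcounter{section}{-1}

\section{Introduction}

Let a compact connected Lie group $G$ act on a closed Spin$^c$ manifold $X$. When $\dim X$ is even, the multiplicities in the equivariant index of the Dirac operator are computed by indices on reduced spaces. Guillemin and Sternberg \cite{GS} conjectured this for Hamiltonian actions, and it was proved in \cite{M,MS} (see also \cite{TZ98,P}). The Spin$^c$ version is due to Cannas da Silva, Karshon and Tolman \cite{CKT} for the circle and to Paradan and Vergne \cite{PV} in general. When $\dim X$ is odd, the index gives way to the equivariant eta invariant \cite{APS,D}, which depends on the metric and has no local formula. Its behaviour under embeddings is given by the formula of Bismut and Zhang \cite{BZ} and by Liu's equivariant family version of that formula \cite{Liu}.

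In this paper we determine its behaviour under reduction. The eta invariant is the direct image to a point in differential K-theory \cite{FL}, so our result refines the Guillemin--Sternberg principle in the way that \cite{BZ,Liu} refine the Riemann--Roch theorem for embeddings.

Let $T\subset G$ be a maximal torus, $\Lambda\subset\kt^*$ its weight lattice, $\Lambda_+$ the set of dominant weights and $\rho$ half the sum of the positive roots. For $\nu\in\Lambda$, $\C_\nu$ is the line on which $g\in T$ acts by $g^\nu$. For $\lambda\in\Lambda_+$, $\chi_\lambda$ is the character of the irreducible representation $V_\lambda$. We identify $\kg$ with $\kg^*$ by an invariant scalar product.

Let $X$ be a closed odd dimensional Riemannian $G$-manifold with an equivariant Spin$^c$ structure and an invariant Hermitian connection $\nabla^L$ on the determinant line bundle $L$. The moment map $\mu:X\to\kg^*$ is defined by
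\begin{equation}\label{kostant}
\mathcal L_K=-\nabla^L_{K^X}+2\sqrt{-1}\la\mu,K\ra,\qquad K\in\kg,
\end{equation}
where $\mathcal L_K$ is the action on sections and $K^X(x)=\frac{d}{dt}|_{t=0}\,e^{tK}x$. Let $E$ be an equivariant Hermitian bundle with an invariant Hermitian connection, $D$ the Dirac operator twisted by $E$, and
$$\be_g(X,E)=\tfrac12\bigl(\eta_g(D)+\tr[g|_{\ker D}]\bigr).$$
We consider two situations. In both, $\delta\in\kt^*$ is small and generic.

\begin{itemize}
\item[(S)] The action is locally free on a dense set, and the stabilizer algebra $\kg_x$ acts trivially on $E_x$ for all $x$ (for instance $E=\C$). We put $a_\lambda=\lambda+\rho+\delta$.
\item[(H)] $X$ is a bundle of closed symplectic manifolds over a closed Spin$^c$ manifold, and $G$ acts along the fibres. The Spin$^c$ structure comes from the base and a compatible almost complex structure on the fibres. We have $E=L'\otimes E'$, where $\kg_x$ acts trivially on $E'_x$ for all $x$, and $L'$ is a line bundle such that $\sqrt{-1}R^{L'}$ restricts to the symplectic forms. Here $\mu$ is defined by \eqref{kostant} for $L'$, without the factor $2$. We assume that $\lambda$ is a regular value of $\mu$, and put $a_\lambda=\lambda+\delta$ with $\delta$ strictly dominant.
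\end{itemize}
The reduced space $X_\lambda=\mu^{-1}(a_\lambda)/T$ is a closed odd dimensional Riemannian Spin$^c$ orbifold, and $E\otimes\C_{-\lambda}$ descends to it. The shift by $\delta$ is the usual one \cite{MS,PV}. In (S), $\lambda+\rho$ may be a singular value.

\begin{thm}\label{A}
In situation {\rm(S)}, there is $x\in R(T)$ such that for every $g\in T$,
\begin{equation}\label{mainA}
\be_g(X,E)=\sum_{\lambda\in\Lambda_+}\chi_\lambda(g)\,\be(X_\lambda,E\otimes\C_{-\lambda})+\int_{X/G}\gamma_g+x(g).
\end{equation}
\end{thm}

The sum is finite. The measure $\gamma_g$ is built from Chern--Weil and Chern--Simons forms in Definition \ref{gamma}, and it plays the role of the Bismut--Zhang current. It is local: near an orbit, it depends only on the geometry near that orbit.

The function $g\mapsto\be_g$ has poles, so its multiplicities need a definition. Choose a circle $S\subset T$ with $X^S=X^T$, and write $T=T_0\times S$, $g=(g_0,\tau)$. For fixed $g_0$, $\be_g(X,E)$ is a rational function of $\tau$ off a finite set, and its Laurent expansion at $\tau=0$ has the form $\sum_\nu\eta_\nu g^\nu$ (Proposition \ref{cut}). As in Weyl's character formula, we put
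\begin{equation}\label{mult}
\be^{\lambda}(X,E)=\sum_{w}\var(w)\,\eta_{\lambda+\rho-w\rho},
\end{equation}
where $w$ runs over the Weyl group and $\var(w)$ is its sign.

\begin{thm}\label{B}
In situations {\rm(S)} and {\rm(H)}, with the local measure $\gamma^\lambda$ of Definition \ref{gamma},
\begin{equation}\label{mainB}
\be^{\lambda}(X,E)\equiv\be(X_\lambda,E\otimes\C_{-\lambda})+\int_{X/G}\gamma^\lambda\mod\Z.
\end{equation}
\end{thm}

For relative eta invariants the local terms cancel (Corollary \ref{rho}). Taking products with a circle, one recovers the theorem of \cite{PV} for finite generic stabilizers.

The closest results on eta invariants are the localization formulas of Liu and Ma \cite{LM20,LM26}, which use \cite{Liu} and \cite{Go,LM22}. For generic $g$, they compare $\be_g(X,E)$ with eta invariants of $X^T$, modulo rational functions with integer coefficients. The earlier reduction theorems for families \cite{Z99}, for manifolds with boundary \cite{TZ99} and in odd dimensions \cite{Me} concern index bundles and integers. We know of no earlier reduction formula for eta invariants. Our integer $x$ is a sum of indices and spectral flows which occur in the proof. We do not identify it with a single spectral flow, as Liu does for embeddings.

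Several ideas come from the even dimensional theory: the linearization cobordism of Guillemin, Ginzburg and Karshon \cite{GGK}, Paradan's decomposition \cite{P} in the form used by Szenes and Vergne \cite{SV}, and the passage from $T$ to $G$ by a Koszul complex \cite{Ma,SV}. The last step is a real embedding of orbifolds. We give a cobordism proof of the Bismut--Zhang formula in that case, in the spirit of \cite{Z05,FXZ}.

Section 1 contains the analysis, namely a product formula and the embedding formula for orbifolds. In Section 2 we construct the local terms and state the main result precisely. Section 3 contains its proof.

All bundles carry invariant metrics and connections. Coefficient bundles may be $\Z_2$-graded, and their eta invariants are then differences. Exterior algebras are graded by parity.

\section{Equivariant eta invariants of orbifolds}

Section 1.1 fixes the notation and recalls the index theorem. Section 1.2 treats fibre bundles with compact structure group, and Section 1.3 treats embeddings.

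\subsection{Cycles}
Our orbifolds are quotients $M=P/H$ of a manifold by a locally free, possibly ineffective, action of a torus $H$. Bundles on $M$ are $H$-equivariant bundles on $P$, and their sections are the invariant ones. Let a torus $\Gamma$ act on $P$, commuting with $H$. For compact $M$, the fixed point set of $g\in\Gamma$ is the finite union
$$I_gM=\bigsqcup_{h\in H}P^{(g,h)}/H.$$
For functions of $g\in\Gamma$, we write $f\equiv f'$ if $f-f'\in R(\Gamma)$. If $\Gamma$ is trivial we omit $g$, and $\equiv$ is equality modulo $\Z$.

\begin{defn}
A \emph{$\Gamma$-cycle} is a compact $\Gamma$-orbifold $M$ with an equivariant Euclidean Spin$^c$ bundle $V$, an invariant Spin$^c$ connection $\nabla^V$, and a homotopy class of equivariant isomorphisms $\R^k\oplus TM\simeq V$.
\end{defn}

Boundaries are oriented with the outward normal first. Let
$$\AS_g(M,E)=\Td_g(V)\ch_g(E)$$
be the integrand on $I_gM$ of the Lefschetz formula for the Spin$^c$ Dirac operator \cite{Ka,BGV}, computed with the curvature of $V$ in place of that of $TM$. It is a multiplicative Chern--Weil form. A complex summand $N$ of $V$ on which $(g,h)$ fixes no nonzero vector contributes the factor $\ch_g(\Lambda N^*)^{-1}$.

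If $M$ is closed and odd dimensional, choose an invariant metric, with Levi-Civita connection $\nabla^{TM}$, and set
\begin{equation}\label{xi}
\xi_g(M,E)=\be_g(M,E)+\int_{I_gM}\widetilde{\Td}_g(\nabla^{TM},\nabla^V)\ch_g(E).
\end{equation}
Here the Dirac operator uses the given connection on the determinant line, and $\widetilde{\Td}_g(\nabla,\nabla')$ is the Chern--Simons form with differential $\Td_g(\nabla')-\Td_g(\nabla)$. For an even dimensional $\Gamma$-cycle $W$,
\begin{equation}\label{aps}
\xi_g(\partial W,E)\equiv\int_{I_gW}\AS_g(W,E).
\end{equation}
For the Levi-Civita connection and product data near $\partial W$, this is the index theorem of \cite{APS,D}; see \cite{Fa} for orbifolds. Its proof uses separation of variables on a cylinder and the local index theorem, which in an orbifold chart is the equivariant local index theorem \cite[Chapter 6]{BGV}. The general case follows by Stokes' formula. Applying \eqref{aps} to a cylinder shows that $\xi_g$ modulo $R(\Gamma)$ does not depend on the metric in \eqref{xi}.

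\subsection{A product formula}
Let $U$ be a compact Lie group. Let $Z$ be a closed even dimensional cycle with a bundle $E_Z$, and let $U\times\Gamma$ act on these data. Let $F$ be a closed odd dimensional Riemannian Spin$^c$ orbifold, with a bundle $E_F$ and a principal $U$-bundle $Q$ with connection, on all of which $\Gamma$ acts trivially. Then $M=Q\times_UZ$ is a $\Gamma$-cycle with $V=TF\oplus(Q\times_UV_Z)$. We write a representation of $U$ for the associated bundle on $F$.

\begin{prop}\label{prod}
We have $\xi_g(M,E_F\otimes E_Z)\equiv\be_g(F,E_F\otimes\ind(Z,E_Z))$.
\end{prop}

For manifolds this is a case of the adiabatic limit theorem \cite{BC,Dai}. The following proof covers orbifolds.

\begin{proof}
We may assume that $E_F$ and $E_Z$ are ungraded. All components of $IF$ are odd dimensional. Fix an invariant metric on $Z$, and replace $\nabla^{V_Z}$ by the Levi-Civita connection. This changes $\xi_g$ by the integral of a Chern--Simons form. Its integral along the fibres of $I_gM\to IF$ is a polynomial in the curvatures on $F$, so it has even degree. Hence $\xi_g$ does not change.

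Give $M$ the metric $\var^{-2}g^{TF}\oplus g^{TZ}$, $0<\var\le1$. The fibres are totally geodesic. After identifying $TM$ isometrically with $TF\oplus TZ$, the Levi-Civita connection differs from the direct sum connection by a polynomial in $\var$ without constant term. So the last term in \eqref{xi} is continuous in $\var$ and tends to $0$ with $\var$. The Dirac operator is \cite[\S4]{BC}
$$\var D_H+D_Z+\var^2c(\Omega),$$
where $D_H$ and $D_Z$ are the horizontal and vertical Dirac operators, and $c(\Omega)$ is Clifford multiplication by a $3$-form which is linear in the curvature of $Q$.

Since $D_Z$ is $U$-invariant, it anticommutes with $D_H$. The vertical grading $\tau_Z$ commutes with $D_H$ and anticommutes with $D_Z$. On $(\ker D_Z)^\perp$, the equivariant unitary operator $\tau_Z\operatorname{sign}(D_Z)$ therefore anticommutes with $\var D_H+D_Z$. This space contributes neither kernel nor spectral asymmetry, and
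$$\be_g(\var D_H+D_Z)\equiv\be_g(F,E_F\otimes\ind(Z,E_Z)).$$
Put $D_u=\var D_H+D_Z+u\var^2c(\Omega)$. The variation formula \cite[\S1.13]{Gi} gives
$$\be_g(D_1)-\be_g(D_0)\equiv-\frac1{\sqrt\pi}\int_0^1a_{\var,u}\,du,$$
where $a_{\var,u}$ is the coefficient of $t^{-1/2}$ in the small time expansion of $\tr[g\,\var^2c(\Omega)e^{-tD_u^2}]$.

We show that $a_{\var,u}$ is a polynomial in $\var$ without constant term, by the argument of \cite{ABP}. It is the integral of a local density on $I_gM$. Integrate first along the fibres, over a point $y$ of an $m$-dimensional component $F'$ of $IF$. Use normal coordinates at $y$ for $\var^{-2}g^{TF}$, and radial gauges for $Q$, $E_F$ and the determinant line. The resulting density is a polynomial in the Taylor coefficients $\partial^\alpha g_{ij}$ ($|\alpha|\ge2$) of the metric and $\partial^\alpha A_i$ ($|\alpha|\ge1$) of the connection forms. Give these the weights $|\alpha|$ and $|\alpha|+1$. A monomial of weight $k$ contributes a multiple of $\var^{k-m}$ to $a_{\var,u}$.

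The group $O(T_yF')$ commutes with the element of the local group which defines $F'$. Our polynomial transforms under $O(T_yF')$ by the determinant, because reversing the orientation of $M$ changes the signs of $D_u$ and $c(\Omega)$. By Weyl's theorem on orthogonal invariants, it is a sum of contractions in which $m$ indices are alternated. Each Taylor coefficient is symmetric in $\alpha$, and in $i,j$ for the metric, so it carries at most two of these indices. It has weight at least two. Thus $m\le 2r\le k$, where $r$ is the number of factors. As $m$ is odd, $m<k$.

So for each $\var\in(0,1]$, the difference of the two sides of the proposition is congruent to a function $f_\var(g)$ which, for fixed $g$, is continuous in $\var$ and tends to $0$ with $\var$. Now $f_\var-f_1$ lies in the countable set $R(\Gamma)$. Hence $f_\var(g)$ is constant in $\var$, and it vanishes.
\end{proof}

\subsection{The embedding formula}
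Let $M$ be a closed odd dimensional cycle, $N$ a Hermitian bundle on $M$, and $s$ a section of $N$ transverse to zero. Give its zero set $Y$, which may be empty, a Riemannian metric. The splitting $V|_Y\simeq\R^k\oplus TY\oplus N$ induces a Spin$^c$ structure on $Y$ and a connection on its determinant line.

Let $\tau_N$ be the grading of $\Lambda N^*$. For $r\in\R$, the self-adjoint endomorphism $r\tau_N+\iota_s+\iota_s^*$ has square $r^2+|s|^2$. Let $\zeta$ be its positive eigenbundle, with the projected connection. It extends smoothly to the real blow-up $W$ of $[-\infty,\infty]\times M$ along $\{0\}\times Y$. Let $\Sigma\to Y$ be the sphere bundle of $\R\oplus N$, oriented as the boundary of the disc bundle. Set
\begin{multline}\label{bz}
\BZ(M,E,s)=\int_{IW}\Td(V)\ch(E\otimes\zeta)\\
+\int_{I\Sigma}\widetilde{\Td}(\nabla^{TY}\oplus\nabla^N,\nabla^V)\ch(E\otimes\zeta).
\end{multline}

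\begin{prop}\label{emb}
We have $\xi(M,E\otimes\Lambda N^*)\equiv\be(Y,E)+\BZ(M,E,s)$.
\end{prop}

\begin{proof}
The pull-back of $\R\oplus V$ makes $W$ a cycle with boundary $M\sqcup(-M)\sqcup(-\Sigma)$. On the two copies of $M$, $\zeta$ is $\Lambda^{\rm even}N^*$ and $\Lambda^{\rm odd}N^*$. By \eqref{aps}, the left side is congruent to $\xi(\Sigma,E\otimes\zeta)$ plus the first integral in \eqref{bz}. The second integral is the effect of changing the connection on $\Sigma$ to the one induced by $\nabla^{TY}\oplus\nabla^N$. Proposition \ref{prod} then applies, with $Z=S^{2n}$ and $U=U(n)$. The fixed point formula at the two poles gives
$$\ind(Z,\zeta)=\frac{\Lambda^{\rm even}(\C^n)^*-\Lambda^{\rm odd}(\C^n)^*}{\Lambda(\C^n)^*}=1.\qedhere$$
\end{proof}

\section{Reduction of equivariant eta invariants}

Sections 2.1--2.3 concern torus actions: we define reduced cycles, two Chern--Simons terms, and the data attached to fixed point sets of subtori. In Section 2.4 we combine these and state the main result.

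\subsection{Reduced cycles}
Let $X$ be a closed odd dimensional Riemannian $T$-equivariant Spin$^c$ manifold. Let $\phi:X\to\kt^*$ be a smooth invariant map such that $\la\phi,K\ra$ is locally constant on the zero set $X^K$ of $K^X$, for every $K\in\kt$. The $\kt^*$-component of $\mu$ has this property.

The function $\la\phi,K\ra$ is critical along $X^K$. So if $a$ is a regular value, $T$ acts locally freely on $\phi^{-1}(a)$. Put $X(a)=\phi^{-1}(a)/T$. Along the level set,
$$TX\simeq TX(a)\oplus\kt\oplus\kt^*,$$
and we identify $\kt\oplus\kt^*$ with $\kt\oplus\sqrt{-1}\,\kt$. Orthogonal projection to the orbits defines a connection form $\theta$. An invariant connection descends to $X(a)$ by differentiating invariant sections along $\ker\theta$. In this way $X(a)$ becomes a cycle, whose bundle $V$ is the descent of $TX$.

\subsection{Chern--Simons terms}\label{s22}
Fix $v\in\kt$ with $X^v=X^T$, and define $\Phi:X\to\kt^*$ by $\la\Phi,K\ra=\la K^X,v^X\ra$. We follow the level sets of $\phi+s\Phi$ as $s$ goes from $0$ to $\infty$.

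Let $N$ be the normal bundle of $X^T$. Let $\mX=(X\times[0,\infty))\sqcup N$ be the deformation to the normal cone. Near $N$ it has the chart $(z,u)\mapsto(\exp(uz),u^{-2})$, where $u=0$ corresponds to $z\in N$. Let $p:\mX\to X$ be the projection. The differential of $(z,u)\mapsto(uz,u)$ is triangular with positive diagonal. So the obvious isomorphism $T\mX\simeq\R\oplus p^*TX$ over $X\times[0,\infty)$ is homotopic to one which extends over $N$ by $TN\simeq TX^T\oplus N$. We use this isomorphism and pull back all connections by $p$. We orient $\mX$ so that $\partial\mX=X\sqcup(-N)$.

In normal coordinates $K^X$ is linear. Hence the function $s\,p^*\la K^X,K'^X\ra$ extends smoothly to $\mX$, with value $\la Kz,K'z\ra$ on $N$. The $1$-form $s\,p^*\la K^X,\cdot\ra$ has no $du$ component, by the Gauss lemma, and it extends smoothly with value $\la Kz,\nabla z\ra$ on $N$. It follows that
$$\tilde\phi=\phi+s\Phi$$
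is smooth on $\mX$, and that $p^*\theta$ extends to the set where $T$ acts locally freely. On $N$, the extension is the connection form of the linear action. Since $|v^X|\ge c\operatorname{dist}(\cdot,X^T)$ for some $c>0$, the function $\la\tilde\phi,v\ra=\la\phi,v\ra+s|v^X|^2$ is proper and bounded below.

If $a$ is a regular value of $\tilde\phi$ on $\mX$ and on $\partial\mX$, then $\mX(a)=\tilde\phi^{-1}(a)/T$ is an even dimensional cycle, as in Section 2.1. Set
\begin{equation}\label{cs}
\CS(X,E,a)=\int_{I\mX(a)}\AS(\mX(a),E).
\end{equation}

Now let $v$ be a primitive integral vector, generating the circle $S$. Let $S$ act diagonally on $\mX\times\C_{-1}$, and let $T$ act on the first factor only. Let $y$ be the coordinate on $\C_{-1}$. The reduced space
$$W^{\rm cut}=\{s|v^X|^2+|y|^2=1\}/S$$
is a $T$-cycle, for the connection form $s\,p^*\la v^X,\cdot\ra+\la v^{\C_{-1}},\cdot\ra$. For $b\in\Z$, regarded as a weight of the diagonal $S$, set
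\begin{equation}\label{cutdef}
\Cut_g=\int_{I_gW^{\rm cut}}\AS_g(W^{\rm cut},E\otimes\C_{-b}).
\end{equation}

\subsection{Fixed point sets of subtori}\label{s23}
Let $C$ run over the finitely many components of fixed point sets of subtori of $T$, including the components of $X$. Each $C$ is totally geodesic and odd dimensional. Let $T_C$ be the largest subtorus acting trivially on $C$. We fix a complement to every subtorus, and write $T=T_C\times T'_C$. The image $\phi(C)$ lies in an affine space $A_C$ parallel to $\kt_C^\perp$, which we identify with $(\kt'_C)^*$. So Sections 2.1 and 2.2 apply to the action of $T'_C$ on $C$, with the vector field $v^X|_C$.

For $a\in\kt^*$, let $a_C$ be its orthogonal projection to $A_C$, and put $\beta_C=a_C-a\in\kt_C$. We call $a$ \emph{generic} if for every $C$:
\begin{itemize}
\item $C$ is a component of $X^{\beta_C}$, and $\beta_C\ne0$ unless $\kt_C=0$;
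\item $a_C$ is a regular value as required in \eqref{cs} for $C$.
\end{itemize}
The first condition excludes finitely many proper affine subspaces. By Sard's theorem, almost every $a$ is generic.

For generic $a$, give the normal bundle $N_C$ the complex structure for which the weights of $\beta_C$ on $N_C^*$ are positive. Define the Spin$^c$ structure of $C$ by $\mathcal S_X|_C=\mathcal S_C\otimes\Lambda N_C$. Then $T_C$ acts on $\mathcal S_C$ by a character $\sigma_C$. The bundle
\begin{equation}\label{EC}
E_C=\bigl(E|_C\otimes\Sym N_C^*\otimes\C_{\sigma_C}\bigr)^{T_C}
\end{equation}
is $T'_C$-equivariant and has finite rank.

\subsection{Main result}
We return to (S) and (H). Identify $\kg/\kt$ with $\kn=\bigoplus_{\alpha>0}\C_\alpha$, and write $\mu=(\phi,\mu^\perp):X\to\kt^*\oplus\kn$. From now on a generic $a$ is also required to be a regular value of $\mu$. This holds for almost every $a\in\kt^*$, because the critical values form a $G$-invariant null set.

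Then $\mu^\perp$ is a transverse section of $\kn$ over $X(a_\lambda)$, and its zero set is $X_\lambda$. We give $X_\lambda$ the quotient metric and the Spin$^c$ structure of Section 1.3. On $C$, the map $\mu^\perp$ takes values in $\kn_C=\kn^{T_C}$. With $a=a_\lambda$ in \eqref{EC}, put
$$E_{\lambda,C}=\bigl(E\otimes\C_{-\lambda}\otimes\Lambda(\kn/\kn_C)^*\bigr)_C.$$

\begin{prop}\label{van}
There is $\var_0\in(0,1)$, independent of $\lambda$ in situation {\rm(S)}, such that the following hold for every $C$ with $\kt_C\neq0$.

{\rm(i)} If $|\delta|<\var_0$, $a=a_\lambda$ is generic and $E_{\lambda,C}\ne0$, then $\mu^\perp$ has no zero on $C(a_C)$.

{\rm(ii)} In situation {\rm(S)}, if $\nu\in\Lambda$, $a$ is generic and $|a-\nu|<\var_0$, then $(E\otimes\C_{-\nu})_C=0$.
\end{prop}

This is proved in Section 3.3. For each $\nu\in\Lambda$, fix an element $w_\nu$ of the Weyl group with $w_\nu^{-1}\nu\in\Lambda_+$. We take $|\delta|<\var_0$ such that all $a_\lambda$ and all $\nu+w_\nu\delta$ are generic. Almost every small $\delta$ will do. Put
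$$c_\nu=\CS(X,E\otimes\C_{-\nu},\nu+w_\nu\delta).$$
As $\la\tilde\phi,v\ra$ is proper and bounded below, only finitely many of the domains of integration with $\la\nu,v\ra\le b$ are nonempty.

The orbifolds in the integrals below map to $X/G$. Pushing the integrands forward, we regard each integral as a measure on $X/G$ whose total mass is its value.

\begin{defn}\label{gamma}
With $a=a_\lambda$, set
\begin{equation}\label{gl}
\gamma^\lambda=\sum_{C:\,E_{\lambda,C}\ne0}\Bigl(\BZ\bigl(C(a_C),E_{\lambda,C},\mu^\perp\bigr)-\CS\bigl(C,E_{\lambda,C}\otimes\Lambda\kn_C^*,a_C\bigr)\Bigr),
\end{equation}
where $\mu^\perp$ is viewed as a section of $\kn_C$. In situation (S), set
\begin{equation}\label{gg}
\gamma_g=\Cut_g-\sum_{\la\nu,v\ra\le b}g^\nu c_\nu+\sum_{\lambda\in\Lambda_+,\,|\lambda|\le b}\chi_\lambda(g)\Bigl(\gamma^\lambda+\sum_w\var(w)\,c_{\lambda+\rho-w\rho}\Bigr).
\end{equation}
\end{defn}

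By Proposition \ref{van}(i), all sections in \eqref{gl} are transverse. The data $T_C$, $a_C$, $\beta_C$ and the rank of $E_{\lambda,C}$ can be read off near any point of $C$. So for fixed $v,\delta,b$, \emph{the restrictions of $\gamma^\lambda$ and $\gamma_g$ to an open subset of $X/G$ depend only on the geometric data over that subset.}

\begin{thm}\label{main}
With these choices, \eqref{mainB} holds in situations {\rm(S)} and {\rm(H)}. In situation {\rm(S)}, for every sufficiently large $b$, there is $x\in R(T)$ such that \eqref{mainA} holds for all $g\in T$.
\end{thm}

\begin{cor}\label{rho}
Let $E_1,E_2$ satisfy {\rm(S)}, and suppose that near every orbit they are isomorphic as equivariant Hermitian bundles with connection. Let $D_j^\lambda$ be the operator induced by the Dirac operator $D_j$ on $\operatorname{Hom}_G(V_\lambda,L^2(X,\mathcal S_X\otimes E_j))$. Then the difference of the eta functions of $D_1^\lambda$ and $D_2^\lambda$ is entire, and
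$$\be(D_1^\lambda)-\be(D_2^\lambda)\equiv\be(X_\lambda,E_1\otimes\C_{-\lambda})-\be(X_\lambda,E_2\otimes\C_{-\lambda})\mod\Z.$$
\end{cor}

\begin{proof}
By finite propagation speed, $\tr[gD_1e^{-tD_1^2}]-\tr[gD_2e^{-tD_2^2}]$ is $O(e^{-c/t})$ as $t\to0$, uniformly in $g\in G$. So its Mellin transform is entire and commutes with integration against $\bar\chi_\lambda$. Thus the left side is the coefficient of $\chi_\lambda$ in $\be_g(X,E_1)-\be_g(X,E_2)$. Subtract the two formulas \eqref{mainA}, with the same $v,\delta,b$. The measures $\gamma_g$ cancel by locality. The remaining element of $R(T)$ is Weyl invariant, so it lies in $R(G)$.
\end{proof}

Take $X=M\times S^1$, with the trivial line bundle and the flat line bundle of holonomy $e^{2\pi\sqrt{-1}t}$ on $S^1$. Up to a common sign, the two sides are $t$ times the multiplicity of $V_\lambda$ in the index of $M$, and $t$ times the index of $M_\lambda$. As $t$ is arbitrary, these integers agree. This is the theorem of \cite{PV} for finite generic stabilizers.

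\begin{rem}
For $G=S^1$, and $g$ with $X^g=X^G$, the terms of \eqref{gg} form a geometric series (see \eqref{tail}). Formula \eqref{mainA} becomes
$$\be_g(X,E)\equiv\sum_{k\in\Z}g^k\,\xi(X_k,E\otimes\C_{-k})-\sum_{h\in S^1}\int_{(X^h\setminus X^G)/S^1}\AS\cdot\frac{(gh^{-1}e^{-c})^{\lceil\mu-\delta\rceil}}{1-gh^{-1}e^{-c}}.$$
Here $\AS$ is the index form of the descended $TX$ and $E$, and $c$ is the Chern form of the descended $\C_1$. The quotient is oriented as a reduced space of $\mX$.
\end{rem}

\section{Proof of Theorem \ref{main}}

We compare both sides with eta invariants of $X^T$. Section 3.1 does this for the reduced spaces and Section 3.2 for $X$. In Section 3.3 we prove Proposition \ref{van}, and in Section 3.4 we conclude.

\subsection{Reduced spaces and fixed points}
Let $F$ be a component of $X^T$. Give its normal bundle $N_F$ the complex structure for which the weights $w_1,\dots,w_m$ of $N_F^*$ satisfy $\la w_j,v\ra>0$, and write $\mathcal S_X|_F=\mathcal S_F\otimes\Lambda N_F$. The torus acts on $\mathcal S_F$ by a character. We move this character to $E|_F$ and call the resulting bundle $E^F$. Define
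\begin{equation}\label{e}
e(E)=\sum_F\be\bigl(F,(E^F\otimes\Sym N_F^*)^T\bigr),\qquad e_\nu=e(E\otimes\C_{-\nu}).
\end{equation}

The structure group $U_F$ of $N_F$ is the product of the unitary groups of its weight spaces. Let $x_1,\dots,x_m$ be the characters of its maximal torus on $N_F^*$, so that $x_j$ has $T$-weight $w_j$. We use the formal series
$$p_j=\sum_{k\ge0}x_j^k,\qquad n_j=\sum_{k<0}x_j^k,\qquad f_J=\prod_{j\in J}(p_j+n_j)\prod_{j\notin J}(-n_j),$$
for $J\subset\{1,\dots,m\}$. Let $\cone(J)$ be the closed cone spanned by the $w_j$, $j\in J$. For $\ell\in\kt^*$ put
\begin{equation}\label{q}
q_\ell=\sum_{J:\ \ell\in\cone(J)}f_J.
\end{equation}

\begin{prop}\label{lin}
Let $a$ be as in \eqref{cs}. Each $T$-weight component of $q_{a-\phi(F)}$ is a virtual representation of $U_F$, and
$$\xi(X(a),E)-\CS(X,E,a)\equiv\sum_F\be\bigl(F,(E^F\otimes q_{a-\phi(F)})^T\bigr).$$
\end{prop}

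\begin{proof}
The boundary of $\mX(a)$ consists of $X(a)$ and the opposites of the reduced spaces of the $N_F$. Put $\ell=a-\phi(F)$. By Section 2.2, the reduced space of $N_F$, with all its connections, is the bundle over $F$ associated with the $U_F$-cycle
$$Z=\Bigl\{z\in\C^m:\ \sum_j\la w_j,v\ra|z_j|^2w_j=\ell\Bigr\}\Big/T.$$
By \eqref{aps} and Proposition \ref{prod}, it suffices to show that $\ind(Z,\C_\sigma)=(q_\ell\otimes\C_\sigma)^T$ for $\sigma\in\Lambda$.

Let $O_J=\{z:z_j\ne0\text{ for }j\in J\}$, and let $O$ be the union of the $O_J$ with $\ell\in\cone(J)$. Then $Z$ is the compact toric orbifold $O/T_\C$, and by our convention on $\kt\oplus\kt^*$ it has the Spin$^c$ structure of its complex structure. So the index is the $T$-invariant part of $\sum_i(-1)^iH^i(O,\mathcal O)\otimes\C_\sigma$, where $\mathcal O$ is the sheaf of regular functions. We compute this from the affine cover by the $O_J$. The character of $\mathcal O(O_J)$ is
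$$\prod_{j\in J}(p_j+n_j)\prod_{j\notin J}p_j=\sum_{I\supset J}f_I,$$
and $O_J\cap O_{J'}=O_{J\cup J'}$. By inclusion and exclusion, the alternating sum over the \v Cech complex is $q_\ell$.
\end{proof}

The next formula is the analogue for eta invariants of Paradan's localization at the critical points of $|\phi-a|^2$.

\begin{prop}\label{norm}
For generic $a$ and any $T$-equivariant bundle $E$,
$$e(E)\equiv\sum_C\Bigl(\xi\bigl(C(a_C),E_C\bigr)-\CS(C,E_C,a_C)\Bigr).$$
\end{prop}

\begin{proof}
Fix $F$ and put $\ell=a-\phi(F)$. The point of $\cone(J)$ nearest to $\ell$ is $\ell+\beta$ if and only if $\la w_j,\beta\ra\ge0$ for all $j\in J$, and $\ell+\beta$ lies in the cone spanned by those $w_j$, $j\in J$, which are orthogonal to $\beta$. Group the terms of $\prod_jp_j=\sum_Jf_J$ according to $\beta$. This gives
\begin{equation}\label{dec}
\Sym N_F^*=\sum_\beta q^\beta_{\ell+\beta}\prod_{\la w_j,\beta\ra>0}p_j\prod_{\la w_j,\beta\ra<0}(-n_j),
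\end{equation}
where $q^\beta$ is \eqref{q} for the weights orthogonal to $\beta$.

Suppose that $\beta$ occurs, and let $C$ be the component of $X^\beta$ containing $F$. The weights orthogonal to $\beta$ span $\kt_C^\perp$. So $a+\beta\in A_C$ and $\beta\in\kt_C$, that is, $\beta=\beta_C$. Conversely, by genericity, each $C\supset F$ is the component of $X^{\beta_C}$ containing $F$. So \eqref{dec} may be read as a sum over all $C\supset F$, some of whose terms are zero.

In the term of $C$, the factor $q^\beta_{\ell+\beta}$ is the series which Proposition \ref{lin} attaches to $F\subset C$ and $a_C$. The complex structure of $N_C$ is opposite to that of $N_F$ exactly on the lines with $\la w_j,\beta\ra<0$. Such a line contributes $\sum_{k\le0}x_j^k$ to $\Sym N_C^*$. Since $1-x_j^{-1}=-x_j^{-1}(1-x_j)$, it also changes the Spin$^c$ structure induced on $F$ by the factor $-x_j^{-1}$. The product of these two contributions is $-n_j$. The other lines of $N_C$ contribute $p_j$.

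Now tensor \eqref{dec} with $E^F$, take $T$-invariants and apply $\be(F,\cdot)$. This is legitimate because each weight component of \eqref{dec} is an identity in $R(U_F)$. For fixed $C$, the sum over $F\subset C$ is the right side of Proposition \ref{lin} for $(C,E_C,a_C)$. Summing over $C$ proves the formula.
\end{proof}

\subsection{The manifold and its fixed points}
Part (ii) below is a form of the Liu--Ma localization formula \cite{LM20,LM26}. We need part (i), which holds at all group elements.

\begin{prop}\label{cut}
{\rm(i)} If $b\ge\la\sigma,v\ra$ for all weights $\sigma$ of all $E^F$, then, as functions on $T$,
\begin{equation}\label{cutf}
\be_g(X,E)\equiv\sum_{\la\nu,v\ra\le b}e_\nu g^\nu+\Cut_g.
\end{equation}

{\rm(ii)} For fixed $g_0\in T_0$, $\be_{(g_0,\tau)}(X,E)$ is a rational function of $\tau$ off a finite set. Its Laurent expansion at $0$ is $\sum_\nu\eta_\nu g^\nu$, with finitely many terms for each power of $\tau$, and $\eta_\nu\equiv e_\nu$ modulo $\Z$.
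\end{prop}

\begin{proof}
(i) Apply \eqref{aps} to $W^{\rm cut}$. At $s=0$ the connection form is the flat one on $\{|y|=1\}$, so this boundary component is $X$ with its given connections. The other components are the opposites of weighted projective bundles over the $F$, and Proposition \ref{prod} applies to them.

Use \eqref{q} for the circle $S$, with the $m+1$ positive weights $1,\la w_1,v\ra,\dots,\la w_m,v\ra$. On the weight $\sigma$ part of $E^F$, the index of the fibre is the $S$-invariant part of
$$\Bigl(\prod_{j=0}^mp_j-\prod_{j=0}^m(-n_j)\Bigr)\otimes\C_\sigma\otimes\C_{-b}.$$
The second product contributes nothing, because $b\ge\la\sigma,v\ra$. The first gives the part of $\C_\sigma\otimes\Sym N_F^*$ with weights $\nu$ satisfying $\la\nu,v\ra\le b$. This proves \eqref{cutf}.

(ii) The set $A=\{\tau:X^{(g_0,\tau)}\ne X^T\}$ is finite, because there are finitely many stabilizers and those different from $T$ meet $S$ in finite groups. Let $\tau\notin A$, and consider the points fixed by $(g,h)$, $h\in S$.

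For $h=1$ they lie over $X^T$ and form the cylinder $X^T\times[0,\infty]$. The integrand is pulled back from $X^T$, so its integral vanishes. For $h\ne1$ they satisfy $y=0$, and $\tau'=\tau h$ lies in $A$. Let $c$ be the Chern form of the descended $\C_1$, and put $t=\tau\tau'^{-1}e^{-c}$. The line $\C_{-b}$ contributes $t^b$, and the normal line $\C_{-1}$ contributes $(1-t^{-1})^{-1}$. So
\begin{equation}\label{tail}
\Cut_g=-\sum_{\tau'\in A}\int_{\{s|v^X|^2=1\}^{(g_0,\tau')}/S}\omega_{\tau'}\,\frac{t^{b+1}}{1-t},
\end{equation}
where the forms $\omega_{\tau'}$ and $c$ depend neither on $\tau$ nor on $b$. This is a rational function of $\tau$ which is $O(\tau^{b+1})$ at $0$. As $b$ may be arbitrarily large, (ii) follows from (i).
\end{proof}

\subsection{Proof of Proposition \ref{van}}
Let $\beta$ act skew-symmetrically on a Euclidean space $N$, rotating orthogonal planes at speeds $m_j>0$. Put $\|\beta\|_N=\frac12\sum m_j$. For $\beta\in\kt$ we have
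\begin{equation}\label{roots}
\sum_{\alpha>0}\max(\la\alpha,\beta\ra,0)=\la\rho,\beta\ra+\|\beta\|_\kg.
\end{equation}
We need a case of an inequality of Benoist and Kobayashi. It is Conjecture 2.10 of \cite{BK}, where it is proved for simple $\kh$ among other cases, so we include a proof.

\begin{lemma}\label{bk}
Let $N$ be an orthogonal representation of a compact Lie group $H$ with finite generic stabilizers. Then $\|\beta\|_N\ge\|\beta\|_\kh$ for all $\beta\in\kh$.
\end{lemma}

\begin{proof}
We use induction on $\dim H$. There is nothing to prove if $\kh$ is abelian. If $\kh=\mathfrak{su}(2)$, the complexification of $N$ contains an irreducible representation of dimension at least three or two copies of $\C^2$. Either gives the inequality.

Suppose that the rank is at least two, and take $\beta$ in a Cartan subalgebra. The weights of $N$ span its dual, so their kernels cut it into pointed cones. On each cone, $\|\cdot\|_N$ is linear and $\|\cdot\|_\kh$ is convex. So we may assume that $\beta$ spans an extremal ray. Then some nonzero weight vanishes on $\beta$. Let $y\ne0$ lie in the corresponding real weight space. Its stabilizer algebra $\kh_y$ contains $\beta$ and is smaller than $\kh$. We have $N=\kh/\kh_y\oplus N_y$, and the slice representation $N_y$ of $H_y$ has finite generic stabilizers. Therefore
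$$\|\beta\|_N-\|\beta\|_\kh=\|\beta\|_{N_y}-\|\beta\|_{\kh_y}\ge0.\qedhere$$
\end{proof}

Let $\beta=\beta_C\ne0$. For $x\in C$ we have $\la\phi(x),\beta\ra=\la a+\beta,\beta\ra$. Comparing determinant lines shows that $\la\sigma_C,\beta\ra$ is $\|\beta\|_{T_xX}$ plus half the weight of $\beta$ on $L_x$. The weights of $\beta$ on $\Sym N_C^*$ are nonnegative. To prove that a bundle \eqref{EC} is zero, it suffices to show that at one point of $C$ all weights of $\beta$ are positive before taking invariants.

\emph{Situation} (S). There are finitely many slice types for $G$ and for $T$, and the stabilizer algebras act faithfully on the slices. So there is $\var_0\in(0,1)$ such that $\|K\|_{N_x}\ge\var_0|K|$ for every such slice $N_x$ and every $K$ in the stabilizer algebra. We also take $2\var_0$ smaller than the distance from $\rho$ to the walls of the Weyl chamber.

In (ii), the weights are at least
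$$\la a+\beta-\nu,\beta\ra+\|\beta\|_{T_xX}\ge|\beta|^2+(\var_0-|a-\nu|)|\beta|>0.$$
For (i), suppose that $\mu^\perp$ has a zero on $C(a_C)$, so that $\mu(x)=a+\beta$ for some $x\in C$. Let $N_x$ be the $G$-slice at $x$. By \eqref{roots}, the weights which occur in the definition of $E_{\lambda,C}$ are at least
$$\la a+\beta-\lambda-\rho,\beta\ra+\|\beta\|_{T_xX}-\|\beta\|_\kg=|\beta|^2+\la\delta,\beta\ra+\|\beta\|_{N_x}-\|\beta\|_{\kg_x}.$$
If $|\beta|>|\delta|$, this is positive by Lemma \ref{bk}. If $|\beta|\le|\delta|$, then $\mu(x)$ is within $2|\delta|$ of $\lambda+\rho$, so it is a regular element and $\kg_x\subset\kt$. Then $\|\beta\|_{\kg_x}=0$, and the expression is at least $|\beta|^2+(\var_0-|\delta|)|\beta|>0$. In both cases $E_{\lambda,C}=0$.

\emph{Situation} (H). Choose $\var_0$ such that $\kg_x=0$ whenever $|\mu(x)-\lambda|\le2\var_0$. Suppose again that $\mu(x)=a+\beta$ with $x\in C$. Since $0\neq\beta\in\kg_x$, we have $|\beta|>|\delta|$. Let $k_j$ be the weights of $\beta$ on the complex vertical tangent space at $x$. Then $\la\sigma_C,\beta\ra=\sum_j\max(k_j,0)$, and the weights in question are at least
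$$|\beta|^2+\la\delta,\beta\ra+\sum_j\max(k_j,0)-\sum_{\alpha>0}\max(\la\alpha,\beta\ra,0).$$
If $\alpha>0$ and $\la\alpha,\beta\ra>0$, then $\la\alpha,\mu(x)\ra>0$, because $a$ is dominant. The orbit map pulls the symplectic form back to the Kirillov form of $\mu(x)$, which is positive on these lines $\C_\alpha\subset\kn$. So they span a $\beta$-invariant symplectic subspace of the vertical tangent space, and their weights $\la\alpha,\beta\ra$ occur among the $k_j$. The expression is therefore at least $|\beta|^2+\la\delta,\beta\ra>0$, and $E_{\lambda,C}=0$. This proves Proposition \ref{van}.\qed

\subsection{End of the proof}
Since $\Lambda\kn^*=\sum_w\var(w)\C_{w\rho-\rho}$ in $R(T)$, Proposition \ref{norm} with $a=a_\lambda$ gives
\begin{multline*}
\sum_w\var(w)\,e_{\lambda+\rho-w\rho}=e(E\otimes\C_{-\lambda}\otimes\Lambda\kn^*)\\
\equiv\sum_C\Bigl(\xi\bigl(C(a_C),E_{\lambda,C}\otimes\Lambda\kn_C^*\bigr)-\CS\bigl(C,E_{\lambda,C}\otimes\Lambda\kn_C^*,a_C\bigr)\Bigr).
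\end{multline*}
Apply Proposition \ref{emb} to the section $\mu^\perp$ in each term with $E_{\lambda,C}\ne0$. If $\kt_C\ne0$, its zero set is empty by Proposition \ref{van}(i). The zero sets with $\kt_C=0$ make up $X_\lambda$. Hence
\begin{equation}\label{key}
\sum_w\var(w)\,e_{\lambda+\rho-w\rho}\equiv\be(X_\lambda,E\otimes\C_{-\lambda})+\int_{X/G}\gamma^\lambda.
\end{equation}
Together with \eqref{mult} and Proposition \ref{cut}(ii), this proves \eqref{mainB}.

Now assume (S). Propositions \ref{norm} and \ref{van}(ii) give
$$e_\nu+c_\nu\equiv\xi\bigl(X(\nu+w_\nu\delta),E\otimes\C_{-\nu}\bigr).$$
Let $\nu^+=w_\nu^{-1}\nu$. A representative of $w_\nu$ in $G$ identifies the cycle and bundle on the right with $X(\nu^++\delta)$ and $E\otimes\C_{-\nu^+}$. So the class of $e_\nu+c_\nu$ modulo $\Z$ is a Weyl invariant function of $\nu$. It vanishes for $|\nu|>r:=1+\max|\mu|$. Choose Weyl invariant lifts $m_\nu$ which also vanish there. Weyl's character formula gives
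\begin{equation}\label{weyl}
\sum_\nu m_\nu g^\nu=\sum_{\lambda\in\Lambda_+}\chi_\lambda(g)\sum_w\var(w)\,m_{\lambda+\rho-w\rho}.
\end{equation}
Since $|\lambda+\rho-w\rho|\ge|\lambda|$, only $|\lambda|\le r$ contributes. Likewise $X_\lambda$ is empty for $|\lambda|>r$.

Take $b\ge(1+|v|)r$, and large enough for Proposition \ref{cut}(i). Then \eqref{cutf} reads
$$\be_g(X,E)\equiv\sum_\nu m_\nu g^\nu-\sum_{\la\nu,v\ra\le b}c_\nu g^\nu+\Cut_g.$$
By \eqref{key}, the coefficient of $\chi_\lambda$ in \eqref{weyl} is congruent modulo $\Z$ to
$$\be(X_\lambda,E\otimes\C_{-\lambda})+\int_{X/G}\gamma^\lambda+\sum_w\var(w)\,c_{\lambda+\rho-w\rho}.$$
Substitute this for the finitely many $\lambda$ with $|\lambda|\le b$. By \eqref{gg}, the result is \eqref{mainA}.\qed

\end{document}
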